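# The complete inclusion diagram for complexity classes of LCL problems on grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all inclusions among the descriptive, probabilistic, and computable complexity classes of locally checkable labeling (LCL) problems on $\mathbb Z^n$, $n\ge2$, studied by Berlow, Bernshteyn, Lyons, and Weilacher. Two of the classes coincide: over any amenable group, a problem with a factor of i.i.d. solution has a measurable solution on every free Borel action. There are no other hidden relations: every membership pattern compatible with this equality and the known inclusions is realized by an LCL problem.

## 1. Introduction

### 1.1. LCL problems and their complexity classes

A system of local constraints can have solutions while admitting none that is measurable, Borel, or computable. This paper compares these notions of solvability.

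Let $\Gamma$ be an infinite finitely generated group. An **LCL problem** on $\Gamma$ is a triple $\Pi=(W,\Lambda,\mathcal A)$, where $W\subseteq\Gamma$ and $\Lambda$ are finite and $\mathcal A\subseteq\Lambda^W$. Given a free action on $X$, a labeling $f\colon X\to\Lambda$ is **correct at** $x$ if the map $w\mapsto f(w\cdot x)$ belongs to $\mathcal A$. It is a **solution** if it is correct everywhere. We write $\mathcal F(Y,\Gamma)$ for the free part of the shift on $Y^\Gamma$.

**Definition 1.1** (following [BBLW]). A problem belongs to the class

- $\mathtt{CONT}$ if it has a continuous solution on every free continuous action on a zero-dimensional Polish space;
- $\mathtt{BOREL}$ if it has a Borel solution on every free Borel action;
- $\mathtt{BAIRE}$ if it has a Baire-measurable solution on every free Borel action on a Polish space;
- $\mathtt{MEASURE}$ if it has a measurable solution on every free Borel action on a standard probability space, whether or not the measure is invariant;
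- $\mathtt{BaireSHIFT}$ if it has a Baire-measurable solution on $\mathcal F(2,\Gamma)$;
- $\mathtt{FIID}$ if it has a measurable solution on $\mathcal F([0,1],\Gamma)$;
- $\mathtt{FFIID}$ if it has such a solution $f$ that is *finitary*, meaning that for almost every $x$, finitely many coordinates of $x$ determine $f(x)$;
- $\mathtt{COMP}$ if it has a computable solution on every free computable action on a computable subset of $\mathbb N$.

The following inclusions are proved or recalled in [BBLW, §1]:
$$
\begin{gathered}
\mathtt{CONT}\subseteq\mathtt{BOREL}\subseteq\mathtt{BAIRE}\subseteq\mathtt{BaireSHIFT},\qquad \mathtt{BOREL}\subseteq\mathtt{MEASURE}\subseteq\mathtt{FIID},\\
\mathtt{CONT}\subseteq\mathtt{FFIID}\subseteq\mathtt{FIID}\cap\mathtt{BaireSHIFT},\qquad \mathtt{CONT}\subseteq\mathtt{COMP}.
\end{gathered}\tag{1.1}
$$

The main theorem of Berlow, Bernshteyn, Lyons, and Weilacher [BBLW] gives a problem on $\mathbb Z^n$, $n\geq2$, that lies in $\mathtt{MEASURE}\cap\mathtt{BaireSHIFT}\cap\mathtt{COMP}$ and outside $\mathtt{BAIRE}\cup\mathtt{FFIID}$. They also find a problem in $(\mathtt{BaireSHIFT}\cap\mathtt{COMP})\setminus\mathtt{FIID}$. In [BBLW, §6.2] they ask the following.

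**Question 1.2.** On $\mathbb Z^n$, is $\mathtt{MEASURE}=\mathtt{FIID}$? Is $\mathtt{BAIRE}=\mathtt{BOREL}$? Is $\mathtt{BAIRE}$ contained in $\mathtt{MEASURE}$, or in $\mathtt{COMP}$? How does $\mathtt{FFIID}$ compare with $\mathtt{BOREL}$ and $\mathtt{BAIRE}$?

We answer all of these.

### 1.2. Factors of i.i.d.

The first answer is positive, and it holds well beyond grids.

> **Theorem 1.3.** If $\Gamma$ is amenable, then $\mathtt{FIID}(\Gamma)=\mathtt{MEASURE}(\Gamma)$.

The case $\Gamma=\mathbb Z$ is due to Grebík and Rozhoň [GR21]. Chandgotia and Meyerovitch [CMe] construct measurable solutions on measure-preserving $\mathbb Z^n$-actions under specification-type hypotheses on the problem. Theorem 1.3 needs no such hypothesis.

Every nontrivial Bernoulli shift is essentially free and is a factor of the shift with base $[0,1]$. Theorem 1.3 therefore settles two further questions of [BBLW] for amenable groups. Restricting $\mathtt{MEASURE}$ to measure-preserving actions does not change it, and $\mathtt{FIID}$ does not depend on the base space. For nonamenable groups the second statement is due to Bowen [Bow], so it holds for every $\Gamma$.

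### 1.3. The classification

After identifying $\mathtt{FIID}$ with $\mathtt{MEASURE}$, seven classes remain. We order them by (1.1).

> **Theorem 1.4.** Let $n\ge2$, and let $\mathcal U$ be any upward closed set of these seven classes. There is an LCL problem on $\mathbb Z^n$ that belongs to the classes in $\mathcal U$ and to no others.

Thus exactly 21 membership patterns occur. In particular, on $\mathbb Z^n$:

- $\mathtt{BAIRE}\not\subseteq\mathtt{MEASURE}$, and hence $\mathtt{BAIRE}\ne\mathtt{BOREL}$;
- $\mathtt{FFIID}$ is incomparable with both $\mathtt{BOREL}$ and $\mathtt{BAIRE}$;
- $\mathtt{BOREL}\cap\mathtt{FFIID}\not\subseteq\mathtt{COMP}$;
- $\mathtt{BOREL}\subsetneq\mathtt{BAIRE}\cap\mathtt{MEASURE}$.

Theorem 1.4 also gives the pairwise incomparability of $\mathtt{MEASURE}$, $\mathtt{COMP}$, and $\mathtt{BaireSHIFT}$. That statement was announced in [BBLW] for a sequel, which we have not seen, and we claim no priority for it.

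### 1.4. Methods and an overview of the paper

Theorem 1.4 is deduced from the following examples on $\mathbb Z^2$. The problem $\Pi\sqcup\Pi'$ asks to solve one of $\Pi$, $\Pi'$ on each orbit, using disjoint label sets.

| Problem | belongs to | does not belong to |
|---|---|---|
| $\Pi_C$ | $\mathtt{BOREL},\ \mathtt{FFIID}$ | $\mathtt{COMP}$ |
| $\Pi_S$ | $\mathtt{BAIRE},\ \mathtt{COMP}$ | $\mathtt{MEASURE}$ |
| $\Pi_M$ | $\mathtt{MEASURE},\ \mathtt{COMP}$ | $\mathtt{BaireSHIFT}$ |
| $\Pi_F$ | $\mathtt{FFIID},\ \mathtt{COMP}$ | $\mathtt{BAIRE}$ |
| $\Pi_B$ | $\mathtt{BAIRE},\ \mathtt{FFIID},\ \mathtt{COMP}$ | $\mathtt{BOREL}$ |
| $\Pi_S\sqcup\Pi_M$ | $\mathtt{BOREL},\ \mathtt{COMP}$ | $\mathtt{FFIID}$ |
| $\Pi_C\sqcup\Pi_S$ | $\mathtt{BOREL},\ \mathtt{FFIID},\ \mathtt{COMP}$ | $\mathtt{CONT}$ |

We prove Theorem 1.3 in §2. It uses concentration of measure in the manner of the blowing-up property of Marton and Shields [MS].

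In §3 we show that every free $\mathbb Z^2$-action carries a distorted dyadic grid. The construction uses toasts [CMi, GJKS, GR23] and is close in spirit to Slutsky's Borel version of Katok's representation theorem [Slu].

In §4 we encode constraints on this grid by LCL problems, adapting the tilings of Robinson [Rob], Mozes [Moz], Hanf [Han], and Myers [Mye]. Distorted tilings were used for another purpose by Gangloff and Sablik [GS].

The examples are defined in §5. From [BBLW], and ultimately [BHK+], we borrow the idea of imposing a 2-coloring to force a structure to cover every point. The hardest lower bound, $\Pi_B\notin\mathtt{BOREL}$, cannot follow from measure or category alone. We prove it in §6 by a Ramsey argument. The examples are assembled in §7.

**Remark 1.5** (exceptional orbits). If a problem has a solution on $\Gamma$, the Axiom of Choice extends any solution on an invariant set to the whole space. We may therefore ignore invariant null or meager sets in the measurable and Baire-measurable settings.

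Finitary solutions need more care. A problem is in $\mathtt{FFIID}$ if and only if there is a measurable partial function $f$ on $[0,1]^\Gamma$, defined almost everywhere, such that

- each value of $f$ is determined by finitely many coordinates, and
- for *every* $x$, the partial labeling $\gamma\mapsto f(\gamma\cdot x)$ extends to a solution.

Choice gives one direction. For the other, keep only the finitely determined values of a finitary solution, note that every finite input pattern extends to a free point, and use compactness.

Call $f$ **digit-finitary** if each value is determined by finitely many binary digits of finitely many coordinates. Every finite digit pattern has positive probability. So a digit-finitary $f$ that is almost surely a solution satisfies both conditions, again by compactness.

## 2. Factors of i.i.d. on amenable groups

Let $\Gamma$ be amenable and fix $\Pi=(W,\Lambda,\mathcal A)\in\mathtt{FIID}(\Gamma)$ with $|\Lambda|\ge2$. Let $B_r$ be the ball of radius $r$ in a word metric, and choose $w$ with $W\subseteq B_w$. A **local rule** of radius $r$ takes functions on a free $\Gamma$-set as inputs. Its output at $x$ is a fixed Borel function of their values at the points $\gamma\cdot x$, $\gamma\in B_r$.

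Let $\omega=(\omega(\gamma))_{\gamma\in\Gamma}$ be i.i.d. uniform in $[0,1]^2$. Let $F(\omega)$ be a solution on $\Gamma$ that is a measurable equivariant function of the first coordinates of $\omega$. For every $\delta>0$ there is a local rule $G$, also using only first coordinates, such that
$$\mathbb P\big[G(\omega)(\mathbf 1)\ne F(\omega)(\mathbf 1)\big]\le\delta.\tag{2.1}$$

### 2.1. Steering one solution toward another

**Lemma 2.1.** If $G$ satisfies (2.1), there is a local rule $\Phi(y,\omega)$, of some radius $r$, with the following properties.

(a) For all inputs, if the labeling $y$ is correct throughout $B_r\cdot x$, then $\Phi(y,\omega)$ is correct at $x$.

(b) If $y$ is independent of $\omega$ and has the law of $F(\omega)$, then $\mathbb P[\Phi(y,\omega)(\mathbf 1)\ne G(\omega)(\mathbf 1)]\le3\delta$.

*Proof.* For finite $C\subseteq\Gamma$, let $\partial C=\{\gamma\in C:WW^{-1}\gamma\not\subseteq C\}$. A *filling* of $C$ is a labeling of $C$ that is correct at every $\gamma$ with $W\gamma\subseteq C$. Suppose $b\colon\partial C\to\Lambda$ extends to a filling. Let $d_b(\omega)$ be the Hamming distance from $G(\omega)|_C$ to the nearest filling extending $b$, and put $m_b=\mathbb E\,d_b$.

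Let $L=|B_\rho|$, where $\rho$ is the radius of $G$. The function $d_b$ depends on at most $L|C|$ coordinates, and changing one of them changes it by at most $L$. The bounded differences inequality [McD] gives $\mathbb E\,e^{t(m_b-d_b)}\le e^{t^2L^3|C|/8}$ for all $t$. There are at most $|\Lambda|^{|\partial C|}$ choices of $b$, so
$$\mathbb E\max_b\,(m_b-d_b)\le\Big(\tfrac12L^3|C|\,|\partial C|\log|\Lambda|\Big)^{1/2}\le\delta|C|+c|\partial C|,$$
where $c=L^3\log|\Lambda|/(8\delta)$. Now take $b(\omega)=F(\omega)|_{\partial C}$. By (2.1), $\mathbb E\,d_{b(\omega)}(\omega)\le\delta|C|$, and hence
$$\mathbb E\,m_{b(\omega)}\le2\delta|C|+c|\partial C|.\tag{2.2}$$

Next we partition $\Gamma$ by min-hashing [Bro]. Fix a finite ordered set $T\subseteq\Gamma$. Let $\theta(\gamma)$ be the point of $T\gamma$ at which the second coordinate of $\omega$ is least, with ties broken by the order on $T$. The fibers of $\theta$ have bounded diameter, and
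$$\mathbb P[\theta(\mathbf 1)\ne\theta(\gamma)]\le|T\triangle T\gamma|/|T|.$$
By amenability we can choose $T$ so that the fiber $C_{\mathbf 1}$ containing $\mathbf 1$ satisfies $\mathbb P[\mathbf 1\in\partial C_{\mathbf 1}]\le\delta/c$.

On each fiber $C$, let $\Phi(y,\omega)$ be a filling that extends $y|_{\partial C}$ and is nearest to $G(\omega)|_C$. Break ties by a fixed order after translating $C$ into $T^{-1}$. If there is no such filling, leave $y$ unchanged on $C$.

A window $W\gamma$ either lies inside one fiber or meets every fiber only in its boundary. This gives (a) for large $r$.

For (b), note that the partition is independent of $y$ and $G(\omega)$. Given the partition, the expected number of disagreements in a fiber $C$ is the left side of (2.2). By the mass transport principle, averaging over $C_{\mathbf 1}$ does not change expectations. So the probability of a disagreement at $\mathbf 1$ is at most
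$$2\delta+c\,\mathbb E\big[|\partial C_{\mathbf 1}|/|C_{\mathbf 1}|\big]=2\delta+c\,\mathbb P[\mathbf 1\in\partial C_{\mathbf 1}]\le3\delta.\qquad\square$$

### 2.2. Proof of Theorem 1.3

For $k\ge1$, define recursively
$$s_k=w+r_1+\dots+r_{k-1},\qquad\delta_k=2^{-k}|B_{s_k}|^{-2}.$$
Choose $G_k$ satisfying (2.1) for $\delta_k$, and take $\Phi_k$ from Lemma 2.1. Let $r_k$ be a radius that works for both.

Let $\Gamma$ act freely on $(X,\mu)$ by Borel maps. By [KST] there are Borel maps $c_k\colon X\to\mathbb N$ that are injective on every ball $B_{s_{k+1}}\cdot x$. Let $U_{k,j}$ be i.i.d. uniform in $[0,1]^2$, and set $\omega_k(x)=U_{k,c_k(x)}$. The fields $\omega_k$ are independent, and $\omega_k$ is i.i.d. on each ball of radius $s_{k+1}$. Put $z_k=G_k(\omega_k)$ and
$$u_k=\Phi_1\big(\Phi_2(\cdots\Phi_{k-1}(z_k,\omega_{k-1})\cdots,\omega_2),\omega_1\big).$$

Fix $x\in X$. All probabilities below refer to the variables $U_{k,j}$.

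On any ball of radius $s_k$, the labeling $z_k$ can be coupled with $F(\omega)$ so that they agree with probability at least $1-|B_{s_k}|\delta_k$. By Lemma 2.1(a), $u_k$ is correct at $x$ with probability at least $1-2^{-k}$.

The same coupling for $z_{k+1}$, together with Lemma 2.1(b), shows that $\Phi_k(z_{k+1},\omega_k)$ and $z_k$ differ at any given point with probability at most $3\delta_k+|B_{s_{k+1}}|\delta_{k+1}$. If they agree on $B_{s_k}\cdot x$, then $u_{k+1}(x)=u_k(x)$. Therefore
$$\mathbb P[u_{k+1}(x)\ne u_k(x)]\le|B_{s_k}|\big(3\delta_k+|B_{s_{k+1}}|\delta_{k+1}\big)\le4\cdot2^{-k}.$$

By Borel–Cantelli, almost surely $u_k$ converges pointwise to a solution on the orbit of $x$. By Fubini's theorem, some value of $(U_{k,j})$ has this property for $\mu$-almost every $x$. The limit is a Borel solution on an invariant conull Borel set. $\square$

## 3. Charts

In §§3–6 the group is $\mathbb Z^2$. We write actions additively and measure distances within orbits by the $\ell^\infty$ norm $\|\cdot\|$. Let $\Omega=\mathbb Z_2^2$, where $\mathbb Z_2$ is the ring of 2-adic integers. An element of $\Omega$ is a sequence of digits in $\{0,1\}^2$.

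**Definition 3.1.** A **chart** on a free action $X$ is a map $H\colon X\to\Omega$ such that
$$H(x+\gamma)-H(x)-4\gamma\in\{-1,0,1\}^2\quad\text{whenever }\|\gamma\|=1.$$

### 3.1. Existence

**Proposition 3.2.** Every free Borel action has a Borel chart. Every free computable action has a chart with uniformly computable digits. The shift on $[0,1]^{\mathbb Z^2}$ has an almost everywhere defined chart with digit-finitary digits.

*Proof.* Put $r_0=0$ and $r_k=(2^k+1)(4r_{k-1}+1)$. Suppose that for each $k\ge1$ we are given a set of *centers of rank $k$*, at pairwise distances greater than $4r_k$. Centers of different ranks are regarded as distinct.

For a center $c$ of rank $k$ we define sets $L_c^0\subseteq\dots\subseteq L_c^{2^k}$ by recursion on $k$. The first is the *core* of $c$ and the last is its *guard*. The set $L_c^i$ is the ball of radius $r_k+i(4r_{k-1}+1)$ about $c$, together with all guards of lower rank that meet this ball. Induction gives three facts:

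- The guard lies within distance $2r_k$ of $c$, so guards of equal rank are disjoint.
- $L_c^{i+1}$ contains every point at distance at most 1 from $L_c^i$.
- Every guard of lower rank is contained in $L_c^i$ or disjoint from it.

Call a map *affine* if it has the form $\varphi(c+\gamma)=t+4\gamma$ with $t\in\mathbb Z^2$. For affine $\varphi$ on the guard of $c$, we define its *adjustment* $\varphi^c$ recursively. Choose $s\in\{0,\dots,2^k-1\}^2$ with $t+s\equiv0\pmod{2^k}$, and put
$$\psi=\varphi+\Big(\sum_{i<s_1}\mathbf 1_{L_c^i},\ \sum_{i<s_2}\mathbf 1_{L_c^i}\Big).$$
The map $\psi$ is affine on each maximal lower-rank guard inside the guard of $c$. On each such guard, replace $\psi$ by its adjustment. The result is $\varphi^c$.

The following properties hold by induction.

1. $\varphi^c=\varphi$ at every point that has a neighbor outside the guard of $c$.
2. $\varphi^c$ satisfies the condition of Definition 3.1 on the guard. Indeed, if two neighbors do not lie in a common lower-rank guard, then $\varphi^c=\psi$ at both by (1), and at most one $L_c^i$ separates them.
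3. Adjustment commutes with adding a vector in $2^k\mathbb Z^2$. Since $\psi(c+\gamma)\equiv4\gamma\pmod{2^k}$ on the core, $\varphi^c\bmod2^k$ does not depend on $\varphi$ there.

For $x$ in a core of rank $k$, define $H(x)\bmod2^k$ using (3). These definitions are compatible, because an adjustment restricts to an adjustment on every smaller guard.

Call $x$ *covered* if it lies in cores of infinitely many ranks. Each of these cores contains the guard of the previous one, so they exhaust the orbit of $x$. The covered points thus form an invariant set, and by (2), $H$ is a chart on it. It remains to choose the centers.

*Borel case.* Take a maximal Borel set of points at pairwise distances greater than $r_k$. Color it with 81 colors, in a Borel way, so that points of equal color are more than $4r_k$ apart [KST]. For each color, run the construction with that color class as the centers of rank $k$, for all $k$. Every point is covered in at least one of the 81 runs. On each orbit use the first such run.

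*Computable case.* Use a single center of each rank, listing every point infinitely often.

*Finitary case.* Make each point a $k$-candidate independently with probability $p_k$, a power of $1/2$ with $1/4\le p_k(8r_k+1)^2\le1/2$. The centers of rank $k$ are the $k$-candidates with no other $k$-candidate within distance $4r_k$. A given point is within $r_k$ of such a center with probability at least $1/128$, independently for different $k$. So it is almost surely covered. $\square$

In the finitary case we may leave infinitely many random bits at each point unused.

### 3.2. Cells

Let $H$ be a chart. Its definition gives
$$3\|\gamma\|\le\|H(x+\gamma)-H(x)\|\le5\|\gamma\|.\tag{3.1}$$

Every $t\in H(x)+\mathbb Z^2$ is within distance 3 of the image of the orbit of $x$. To see this, suppose $\|H(x)-t\|\ge4$. Move $x$ one step toward $t$ in each coordinate where the error has absolute value at least 2. This strictly decreases $\|H(x)-t\|$.

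Write $\lfloor H/2^j\rfloor$ for $H$ with its lowest $j$ digits deleted. It follows that $\lfloor H/8\rfloor$ and $h:=\lfloor H/16\rfloor$ both map each orbit *onto* a coset of $\mathbb Z^2$.

A **cell of level $k$**, or $k$-cell, is a maximal subset of an orbit on which $\lfloor h/2^k\rfloor$ is constant. The $k$-cells of an orbit form a square grid. Each $(k+1)$-cell has four **children**, in positions SW, SE, NW, NE. By (3.1) and the previous paragraph,
$$\text{every $k$-cell has diameter less than $6\cdot2^k$ and contains a ball of radius $2^k-1$.}\tag{3.2}$$

Call $z\in\Omega$ **regular** if neither coordinate is an integer, that is, neither has eventually constant digits. Translating a regular $z$ by $\mathbb Z^2$ changes only finitely many digits. A chart is regular if all values of $h$ are.

For $c\in\Omega$, the **translate** $H+16c$ is a chart, in which $h$ is replaced by $h+c$.

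**Lemma 3.3.** Let $H$ be a Borel chart on $X$, and let $G\subseteq\Omega$ be Borel and $\mathbb Z^2$-invariant.

(a) If $G$ is Haar conull and $\mu$ is a probability measure on $X$, then some translate has $h(x)\in G$ for $\mu$-almost every $x$.

(b) If $G$ is comeager and $X$ is Polish, then some translate has $h(x)\in G$ for comeager many $x$.

(c) $X$ has a regular Borel chart.

*Proof.* For (a) and (b), apply the Fubini or Kuratowski–Ulam theorem to $\{(x,c):h(x)+c\in G\}$. For (c), each coordinate of $h(x)+(j/3,j/3)$ is an integer for at most one $j\in\{0,1,2\}$. On each orbit use the least $j$ that gives a regular value. $\square$

## 4. LCL problems based on charts

### 4.1. Quadtree problems

The **anchor** $\alpha(C)$ of a cell $C$ is the lexicographically least point of its south-west-most 0-cell. The **parity** of $\gamma\in\mathbb Z^2$ is $|\gamma|=\gamma_1+\gamma_2\bmod2$. Let $\kappa(C)=(\kappa_1(C),\kappa_2(C))$ be the parities of the vectors from $\alpha(C)$ to the anchors of the east and north neighbors of $C$.

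**Definition 4.1.** A **quadtree problem** $Q$ asks to label the cells of all levels from a finite set. It has three kinds of rules.

- (Q1) Allowed pairs of labels on horizontally adjacent cells of equal level, and likewise on vertically adjacent cells.
- (Q2) Allowed 5-tuples of labels on a cell and its four children.
- (Q3) Allowed labels on a 0-cell $C$, given $\kappa(C)$.

The rules (Q1) and (Q2) are the same at all levels.

**Proposition 4.2.** For every quadtree problem $Q$ there is an LCL problem $\Pi(Q)$ on $\mathbb Z^2$ with the following properties.

(a) A solution $f$ to $\Pi(Q)$ determines a chart and a solution to $Q$ on its cells. The $k$-cell of $x$ and its label are computed, uniformly in $k$, from the values of $f$ within a distance of $x$ that depends only on $k$.

(b) A regular chart and a solution to $Q$ determine a solution $f$ to $\Pi(Q)$. A fixed algorithm computes $f(x)$ by querying finitely many digits and cell labels in the orbit of $x$.

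*Proof.* We first build a set of Wang tiles. They are meant to tile the grid of *sites*, the values of $\lfloor H/8\rfloor$ on an orbit, in which a $k$-cell is a square of side $2^{k+1}$. The *valuation* of a row or column is the 2-adic valuation of its constant coordinate. The central row and column of a $k$-cell have valuation $k$.

A *record* consists of a position (SW, SE, NW, or NE), a label, and optionally a list of labels for four children. An edge color is a pair $(P,j)$, where $P$ is a record and $j\in\{1,2\}$ is the *half*. There are three kinds of tiles.

- **Node.** All four edges carry the same record, with half 1 on the west and south edges and half 2 on the east and north edges. If the record lists children, it obeys (Q2).
- **Row break.** The west edge is $(P,2)$, the east edge is $(P',1)$, and the north and south edges have a common color $(R,j)$. The labels of $P,P'$ obey the horizontal rule (Q1), and their positions differ exactly in the west/east bit. If $P$ is a west child, then $R$ lists the labels of $P,P'$ in their positions, and $j=1$ if and only if $P$ is a south child.
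- **Column break.** The same, with the two axes exchanged.

Tiles also carry their coordinates modulo 2. We require nodes at (odd, odd), row breaks at (even, odd), and column breaks at (odd, even).

We claim that for each $k$, a tiling determines coordinates modulo $2^{k+1}$ with the following property. Consider a row of valuation $j$ crossing a column of valuation $i$, where $\min(i,j)\le k$. The tile there is a node if $i=j$, a row break if $i>j$, and a column break if $i<j$.

This holds for $k=0$ by construction. Assume it for $k$. A row of valuation $k$ keeps its color across columns of lower valuation, and otherwise meets nodes and row breaks alternately. The same holds for columns. So each $k$-cell gets a record from its central node, and these records obey (Q1). Their positions alternate correctly and define the next digit of the coordinates.

Now follow a column of valuation $k+1$ northward. It separates siblings, so at successive rows of valuation $k$ its half is alternately 1 and 2. Between two such rows there is exactly one row of valuation greater than $k$, and only there can its color change. If that row has valuation $k+1$, the half changes from 1 to 2, which forces a node. Otherwise it changes from 2 to 1, which forces a column break. Rows are symmetric, and the claim follows. Moreover, the record at the new node lists the labels of all four children, so (Q2) holds.

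Conversely, suppose we have regular coordinates and a labeling obeying (Q1) and (Q2). Every row and column has finite valuation. Color each edge of a line of valuation $k$ by the record of the $k$-cell containing the edge's west or south endpoint, and by the half of that cell in which the endpoint lies. This is a valid tiling, and each tile depends on finitely many digits and labels.

We now define $\Pi(Q)$. The label of $x$ consists of

- the increments $H(x+\gamma)-H(x)$ for $\|\gamma\|=1$,
- the residue $H(x)\bmod8$, and
- a tile.

We require the increments to satisfy Definition 3.1, to come from a function on each $3\times3$ square, and to agree with the residues. These data determine a $\mathbb Z^2$-valued function on each orbit, up to a constant in $8\mathbb Z^2$. Hence they determine the grid of sites, and by §3.2 every site contains a point.

By (3.1), points in equal or adjacent sites are at distance at most 5. So local rules can require that the tile is constant on each site and that adjacent tiles match. The tiling then supplies the remaining digits of $H$. Finally, (Q3) is a local condition by (3.2). Both (a) and (b) follow. $\square$

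### 4.2. Computation

We use the standard encoding of Turing machines by tiles (see [Rob, Han]) in the following form. For every effectively closed set $\mathcal P\subseteq2^{\mathbb N}$ there is a finite set of Wang tiles, with distinguished colors $0,1,\sharp$, such that $a\in\mathcal P$ if and only if $\mathbb N^2$ has a tiling with west boundary $a$ and south boundary constantly $\sharp$. Such a tiling can be computed from $a$: it is the space-time diagram of a machine that never halts on $a$.

**Lemma 4.3.** For every effectively closed $\mathcal P\subseteq2^{\mathbb N}$ there is a quadtree problem $Q_{\mathcal P}$ whose labels include a bit, with the following properties.

(a) In every solution, all $k$-cells of an orbit carry the same bit $a_k$, and $(a_k)\in\mathcal P$.

(b) For every $a\in\mathcal P$ and every regular chart there is a solution with bits $a$, in which each label is computed from $a$ and finitely many digits.

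*Proof.* The rules (Q1) make the bit constant on each level.

The *root* of a cell is the lowest north child containing it, possibly the cell itself. Suppose a $j$-cell has a root of level $k$. Record the path from the root down to the cell as a word in $\{0,1\}^{k-j}$, with 0 for west and 1 for east. The $j$-cells with this root form its bottom row, ordered by their words.

Call the cell a *tile cell* if its word is $1^i0^l$ with $i,l\ge0$, and a *wire* otherwise. Call it *first* if its word contains no 1, and *last* if its word contains no 0. A child's type is determined by its position and its parent's type, so (Q2) enforces these types.

Each tile cell carries a Wang tile. Each wire carries one color, which serves as both its west and east color. We impose the following rules.

- Unless a cell is last, its east color equals the west color of its east neighbor.
- The west color of a first cell is its bit.
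- The south color of a tile cell equals the north color of its SW child, or $\sharp$ at level 0.

Regard the tile cell of level $j$ with word $1^i0^l$ as the position $(i,j)$. Each root of level $k$ then yields a tiling of the triangle $\{i+j\le k\}$ with the required boundary. Roots exist at every level, so compactness gives (a).

For (b), regularity gives every cell a root. Copy a fixed tiling of $\mathbb N^2$ into all the triangles. $\square$

## 5. The separating problems

### 5.1. The problem $\Pi_C$

Let $\mathcal P$ be a nonempty effectively closed set with no computable member, such as the set of separators of two computably inseparable c.e. sets. Put $\Pi_C=\Pi(Q_{\mathcal P})$.

Fix $a\in\mathcal P$. Propositions 3.2 and 4.2(b), with Lemmas 3.3 and 4.3(b), give $\Pi_C\in\mathtt{BOREL}\cap\mathtt{FFIID}$. By Proposition 4.2(a) and Lemma 4.3(a), every solution computes a member of $\mathcal P$. So $\Pi_C$ has no computable solution, even on $\mathbb Z^2$ itself.

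### 5.2. Resets

Define
$$k_0=0,\qquad q_i=4^{k_i}+i+3,\qquad k_{i+1}=k_i+q_i,\qquad \ell_i=2^{k_i}.$$
Note that $\ell_{i+1}\ge16\ell_i$. An **$i$-block** is a cell of level $k_i$. It is a **corner** if it is the south-west-most $i$-block of its $(i+1)$-block.

We also fix a computable sequence $0=n_0<n_1<\cdots$, to be specified in §6.2. An $n_t$-block is called **special**. By Lemma 4.3, applied to computable singletons, a quadtree problem can mark the blocks and the special blocks.

Each of the remaining problems includes these markings and the labels $\kappa(C)$. The latter are enforced by (Q3) and the identities
$$\kappa_1(C)=\kappa_1(\mathrm{SW})+\kappa_1(\mathrm{SE}),\qquad\kappa_2(C)=\kappa_2(\mathrm{SW})+\kappa_2(\mathrm{NW}).$$
Each cell also has a **phase** $p(C)\in\mathbb Z/2$ and may be declared **reset**. We require
$$p(C')=p(C)+|\alpha(C')-\alpha(C)|\quad\text{for every child $C'$ of $C$ that is not reset.}\tag{5.1}$$
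This is a rule of type (Q2), since the parity in it is determined by the labels $\kappa$ of the children.

**Lemma 5.1.**

(a) If every cell is contained in a reset cell, then (5.1) holds for $p(C)=|\alpha(C)-\alpha(R)|$, where $R$ is the lowest reset cell containing $C$.

(b) Given a Borel solution, let $X_0$ be the union of the orbits containing a point that lies in only finitely many reset cells. Then the grid graph on $X_0$ has a Borel proper 2-coloring.

*Proof.* Part (a) is immediate. For (b), let $x$ lie in finitely many reset cells. By (5.1), the proper 2-coloring $y\mapsto p(C)+|y-\alpha(C)|$ of its orbit is the same for all sufficiently high cells $C\ni x$.

Let the *type* of $x$ record whether each coordinate of $h(x)$ is a nonnegative integer, a negative integer, or neither. Points of the same orbit and type lie in a common cell, so they give the same coloring. On each orbit use the first type, in a fixed order, whose points lie in finitely many reset cells. $\square$

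Call a cell **clean** if it contains no reset cell, itself included. We obtain the problems $\Pi_S,\Pi_M,\Pi_F,\Pi_B$ from Proposition 4.2 by adding one rule each.

- **(S)** The reset cells are exactly the corners.
- **(M)** Every corner is clean.
- **(F)** Only $i$-blocks with $i\ge1$ can be reset, and every reset $(i+1)$-block contains a clean $i$-block.
- **(B)** The reset cells are exactly the $n_t$-blocks, $t\in\mathbb N$, that lie in no corner $i$-block with $n_t\le i<n_{t+1}$.

Each of these is expressible with auxiliary bits.

- To recognize corners, give a cell a bit equal to 1 exactly when it is a SW child whose parent is a block or has bit 1. A block is a corner if and only if its bit is 1.
- For (M) and (F), cleanness is computed upward from the children.
- For (F), a further bit says that some child is a clean block, or is a non-block with this bit set.
- For (B), a further bit says that the cell is a corner, or that its parent is not special and has this bit set.

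Each auxiliary bit is determined by finitely many digits and reset flags. By Lemma 5.1(a) and Proposition 4.2(b), it therefore suffices to find a regular chart and a **complete** family of reset cells obeying the rule. Here complete means that every cell lies in a reset cell. The resulting solution is Borel, computable, or digit-finitary whenever the chart and the reset flags are.

### 5.3. Upper bounds

Let $E_i\subseteq\Omega$ be the set of points whose digits in positions $k_i,\dots,k_{i+1}-1$ all vanish. The $i$-block of $x$ is a corner if and only if $h(x)\in E_i$. The sets $E_i$ are independent, with Haar measures $4^{-q_i}$ summing to less than $1/2$. Consider the following invariant Borel sets of *regular* points $z$:

- $G_S$: $z$ lies in infinitely many $E_i$.
- $G_M$: $z$ lies in finitely many $E_i$.
- $G_B$: $z\notin\bigcup_{n_t\le i<n_{t+1}}E_i$ for infinitely many $t$.

Then $G_S$ is comeager, $G_M$ is conull, and $G_B$ is both.

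On orbits where $h\in G_S$, the family prescribed by (S) is complete. On orbits where $h\in G_B$, so is the family prescribed by (B). On orbits where $h\in G_M$, reset every $i$-block with $i\ge1$ that is contained in no corner. This family is complete and obeys both (M) and (F).

**Proposition 5.2.** We have $\Pi_S\in\mathtt{BAIRE}$, $\Pi_M\in\mathtt{MEASURE}$, $\Pi_B\in\mathtt{BAIRE}\cap\mathtt{FFIID}$, $\Pi_F\in\mathtt{FFIID}$, and $\Pi_S\sqcup\Pi_M\in\mathtt{BOREL}$. All four problems are in $\mathtt{COMP}$.

*Proof.* The first three claims follow from Proposition 3.2 and Lemma 3.3. For $\Pi_B\in\mathtt{FFIID}$, note that a translate of a digit-finitary chart is digit-finitary, and each reset flag in (B) depends on finitely many digits.

For $\Pi_S\sqcup\Pi_M$, take a regular Borel chart. Every value of $h$ lies in $G_S$ or $G_M$, and we solve the corresponding problem on each orbit.

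For $\Pi_F\in\mathtt{FFIID}$, take an almost surely regular digit-finitary chart. Give each block an independent fair coin, using spare bits at its anchor. Working upward, reset an $(i+1)$-block if its coin shows heads and it contains a clean $i$-block. These flags are digit-finitary and obey (F).

Condition on the chart. An $i$-block contains fewer than $2\cdot4^{k_i}$ cells, so it is clean with probability at least $4^{-4^{k_i}}$. These events are independent for distinct $i$-blocks. An $(i+1)$-block thus contains no clean $i$-block with probability at most $\exp(-4^{i+3})$. Almost surely, all sufficiently large blocks containing a given point have a clean sub-block, and infinitely many of them show heads. So the family is complete.

Finally, take a computable chart on a computable action, and enumerate its points as $x_0,x_1,\dots$. We choose a computable translate $h+c$ by specifying the digits of $c$ in order. Whatever digits have been chosen, the next digits of $c$ can give $h(x_j)+c$ any prescribed next digits. Serving each $j$ infinitely often, we can put all values in $G_S$, or all values in $G_B$. This handles $\Pi_S$ and $\Pi_B$.

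For $\Pi_M$ and $\Pi_F$, choose the digits of $c$ in positions $k_i,\dots,k_{i+1}-1$ so that for every $j<i$, both coordinates of $h(x_j)+c$ have nonconstant digits there. This excludes a fraction at most $4i\,2^{-q_i}<1$ of the choices. The resulting chart is regular, and $x_j$ lies in no corner $i$-block with $i>j$. So containment in a corner is decidable, and the family described for $G_M$ is computable. $\square$

### 5.4. Lower bounds

We use three actions: the Bernoulli shift with its measure, and $\mathcal F(2,\mathbb Z^2)$ and the 3-adic odometer $\mathbb Z_3^2$ with Baire category. In each, $2\mathbb Z^2$ acts ergodically or generically ergodically. The classes of a proper 2-coloring are $2\mathbb Z^2$-invariant and are exchanged by $\mathsf e_1=(1,0)$. So the set $X_0$ of Lemma 5.1(b) is null, respectively meager. In other words,

> (∗) in a measurable, respectively Baire-measurable, solution on one of these actions, almost every, respectively a generic, point lies in infinitely many reset cells.

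**Proposition 5.3.** We have $\Pi_S\notin\mathtt{FIID}$, $\Pi_M\notin\mathtt{BaireSHIFT}$, $\Pi_F\notin\mathtt{BAIRE}$, and $\Pi_S\sqcup\Pi_M\notin\mathtt{FFIID}$.

*Proof.* **The problem $\Pi_S$.** Consider a measurable solution on the Bernoulli shift. By (3.2), a $k$-cell has between $4^k$ and $36\cdot4^k$ points. So the corner of an $(i+1)$-block occupies a fraction at most $36\cdot4^{-q_i}$ of it. Since the action preserves measure, the union of the corner $i$-blocks has measure at most $36\cdot4^{-q_i}$. This is summable, so Borel–Cantelli contradicts (∗).

**The problem $\Pi_M$.** A Baire-measurable solution on $\mathcal F(2,\mathbb Z^2)$ is continuous on an invariant dense $G_\delta$ set $Y$. By (∗) and Proposition 4.2(a), there are $k$, $\rho$, and a pattern on $[-\rho,\rho]^2$ such that every point of $Y$ showing this pattern lies in a reset $k$-cell.

Choose $i$ with $k_i\ge k$ and $\ell_i>\rho$. By density, there is $x\in Y$ such that $x+\gamma$ shows the pattern for all $\gamma\in(2\rho+1)\mathbb Z^2$ with $\|\gamma\|\le6\ell_{i+1}$. By (3.2), the corner of the $(i+1)$-block of $x$ contains one of these points. It therefore contains a reset $k$-cell, contradicting (M).

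**The problem $\Pi_F$.** Consider a Baire-measurable solution on $\mathbb Z_3^2$. By (∗), for some $k$ the union of the reset $k$-cells is comeager in a coset of some $3^m\mathbb Z_3^2$. On a generic orbit, every ball of radius $3^m$ then meets a reset $k$-cell. By (3.2), no sufficiently large block is clean. By (F), no sufficiently large cell is reset, contradicting (∗).

**The union.** By ergodicity, a finitary solution to $\Pi_S\sqcup\Pi_M$ uses the same summand on almost every orbit. This summand is not $\Pi_S$, by the first part. If it is $\Pi_M$, then keeping only the values in its label set gives $\Pi_M\in\mathtt{FFIID}$ by Remark 1.5. Since $\mathtt{FFIID}\subseteq\mathtt{BaireSHIFT}$, this contradicts the second part. $\square$

## 6. The problem $\Pi_B$ is not Borel

### 6.1. A Ramsey lemma

The next argument is a version of the halving method for products of finite sets; see [RS, DLT] and especially Shelah and Zapletal [SZ]. We include a proof because we need an explicit growth rate and must keep infinitely many parity bits free.

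For $t\in\mathbb N$, let $V_t$ be a nonempty finite set with a submeasure $\nu_t$, that is, a monotone subadditive set function vanishing on $\varnothing$. Put
$$Z=\prod_t(V_t\times\{0,1\}),\qquad K_t=\prod_{s<t}2|V_s|,\qquad N_t=2^{2^{5K_t(t+1)}}.$$
A **stem** is a finite initial segment of a point of $Z$. There are $K_t$ stems of length $t$, and at most $2K_t$ of length at most $t$.

A **box** is a product $A=\prod_t(A_t\times S_t)\subseteq Z$ of nonempty sets in which infinitely many coordinates $t$ are **split**, meaning that $S_t=\{0,1\}$. Its norms are
$$\|A\|_t=\frac{\log_2\log_2\nu_t(A_t)}{5K_t}.$$

**Lemma 6.1.** Let $A$ be a box with $\|A\|_t\ge1$ for all $t\ge m$, and let $U\subseteq A$ be relatively open. There is a box $A'\subseteq A$ with the same first $m$ factors, such that $\|A'\|_t\ge\|A\|_t-1$ for $t\ge m$ and membership in $U$ depends only on the first $m$ coordinates on $A'$.

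*Proof.* We shrink the box in steps. For $t\ge m$, let $\lambda_t\ge2^{5K_t}$ be the initial value of $\log_2\nu_t(A_t)$. We maintain an interval $I_t$, initially $[0,\lambda_t]$. As long as tests affecting $t$ remain, $\log_2\nu_t(A_t)\ge\max I_t$.

To *test* a stem $\sigma$ of length $l\ge m$, ask whether there are nonempty subproducts $A'_t\times S'_t$ of the current factors, for $t\ge l$, such that

- $\log_2\nu_t(A'_t)$ is at least the midpoint of $I_t$ for all $t\geq l$, and
- $\{\sigma\}\times\prod_{t\ge l}(A'_t\times S'_t)\subseteq U$.

No splitting is required of this witness. If one exists, compactness lets us take it equal to the current factors for all but finitely many $t$. We shrink to it, replace each $I_t$ with $t\ge l$ by its lower half, and *accept* $\sigma$. Otherwise we replace these intervals by their upper halves and *reject* $\sigma$. In both cases infinitely many coordinates remain split.

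Begin by testing all stems of length $l_0=m$ in the box. Suppose the stems of length $l_j$ have been tested. Choose $l_{j+1}>l_j$ so that the coordinate $l_{j+1}-1$ is split. Shrink $S_t$ to a singleton for $l_j\le t<l_{j+1}-1$. Then test all stems of length $l_{j+1}$ in the current box.

Consider a stem $\sigma$ of length $l_j$ and a choice of $v_t\in A_t$ for $l_j\le t<l_{j+1}$. These data give two stems of length $l_{j+1}$, differing in their last bit. Color the data by the least bit that gives an accepted stem, or by "none."

For $t=l_{j+1}-1,\dots,l_j$ in turn, shrink $A_t$ so that the color no longer depends on $v_t$. This requires choosing one of at most $3^{K_t}$ classes. By subadditivity, we can do so while decreasing $\log_2\nu_t(A_t)$ by at most $2K_t$. Coordinate $t$ is never changed again.

The interval $I_t$ has been halved at most $2K_t$ times, so its length is at least $\lambda_t2^{-2K_t}\ge4K_t$. Hence the final set satisfies
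$$\log_2\nu_t(A_t)\ge\min I_t+\lambda_t2^{-2K_t-1}.\tag{6.1}$$
In particular the norm has dropped by at most 1.

The color now depends only on $\sigma$. If $\sigma$ was rejected, its color is "none." Otherwise, fixing the last bit to equal that color would give a witness for the test of $\sigma$, by (6.1) and because $\min I_t$ never decreases. So every extension of a rejected stem to length $l_{j+1}$ within the box is rejected.

Let $A'$ be the limit. It is a box, since the coordinates $l_{j+1}-1$ stay split. Points of $A'$ extending an accepted stem of length $m$ lie in $U$. If $x\in A'$ extends a rejected one, then $x|_{l_j}$ is rejected for every $j$. Since $U$ is open, $x\in U$ would force $x|_{l_j}$ to be accepted for large $j$. So $x\notin U$. $\square$

**Proposition 6.2.** Suppose $\nu_t(V_t)\ge N_t$ for all $t$. For any countable family of Borel subsets of $Z$, there is a box $A$ with $\nu_t(A_t)>1$ for all $t$, on which all of them are relatively clopen.

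*Proof.* Call $U\subseteq Z$ *tame* if the following holds. Let $m\in\mathbb N$, let $\beta_t\ge0$ be reals tending to infinity, and let $A$ be a box with $\|A\|_t\ge\beta_t+1$ for all $t$. Then $U$ is relatively clopen on some box $A'\subseteq A$ that has the same first $m$ factors and satisfies $\|A'\|_t\ge\|A\|_t-\beta_t$.

Open sets are tame by Lemma 6.1, applied beyond the point where $\beta_t\ge1$. Complements of tame sets are tame.

Given tame sets $U_0,U_1,\dots$, treat $U_j$ with the losses $2^{-j-2}\beta_t$. At step $j$, protect a longer initial segment containing at least $j$ split coordinates. The limit is a box on which every $U_j$ is clopen, and the total loss is at most $\beta_t/2$. The union of the $U_j$ is open on this box. Lemma 6.1 makes it clopen at a further loss of at most $\beta_t/2$.

So all Borel sets are tame, and the same argument treats countably many at once. Apply it to $A=Z$ and $\beta_t=t$. $\square$

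### 6.2. The lower bound

We now specify the sequence $(n_t)$. Start with $n_0=0$. Given $n_t$ and $V_0,\dots,V_{t-1}$, the numbers $K_t$ and $N_t$ are defined, and we put
$$n_{t+1}=n_t+2N_t,\qquad V_t=\{v\in2\cdot3^t\,\mathbb Z^2:\|v\|\le6\ell_{n_{t+1}}\}.$$
This recursion is computable.

Call $P\subseteq\mathbb Z^2$ **$t$-porous** if for every $i$ with $n_t<i<n_{t+1}$, every ball of radius $6\ell_{i+1}$ contains a ball of radius $6\ell_{i-1}$ disjoint from $P$. Singletons are $t$-porous. Let $\nu_t(A)$ be the least number of $t$-porous sets needed to cover $A\subseteq V_t$. This is a submeasure.

We have $\nu_t(V_t)>N_t$. Indeed, given $N_t$ porous sets, start with the ball of radius $6\ell_{n_{t+1}}$ about 0. Avoid the sets one at a time, using $i=n_{t+1}-1,n_{t+1}-3,\dots,n_t+1$. The last ball has radius $6\ell_{n_t}\ge2\cdot3^t$, so it meets $V_t$.

**Proposition 6.3.** $\Pi_B$ has no Borel solution on $\mathbb Z_3^2$.

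*Proof.* Suppose it has one. Let $R_t$ be the union of the reset $n_t$-blocks, and let $\chi\colon X_0\to\{0,1\}$ be the 2-coloring from Lemma 5.1(b).

For $x=(v_t,y_t)_t\in Z$, define points of $\mathbb Z_3^2$ by the 3-adically convergent sums
$$\pi(x)=\sum_s(v_s+y_s3^s\mathsf e_1),\qquad\pi_t(x)=v_t+\sum_{s>t}(v_s+y_s3^s\mathsf e_1).$$
They lie in the same orbit, at distance at most $\sum_{s<t}6\ell_{n_{s+1}}+\sum_{s\le t}3^s\le8\ell_{n_t}$. Let
$$U_t=\{x\in Z:\operatorname{dist}(\pi_t(x),R_t)\le8\ell_{n_t}\}.$$
This set is Borel, and it contains $\pi^{-1}(R_t)$. Membership in it depends only on $v_t$ and the coordinates after $t$.

Fix the coordinates after $t$. We claim that the set of $v_t$ giving a point of $U_t$ is $t$-porous. Let $n_t<i<n_{t+1}$. By (3.2), a ball of radius $6\ell_{i+1}$ in an orbit contains the $(i+1)$-block of its center. The corner of that block misses $R_t$ by (B), and it contains a ball of radius
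$$\ell_i-1\ge6\ell_{i-1}+8\ell_{n_t}.$$
The concentric ball of radius $6\ell_{i-1}$ is at distance more than $8\ell_{n_t}$ from $R_t$. This proves the claim.

By Proposition 6.2, take a box $A$ with $\nu_t(A_t)>1$ for all $t$, on which all the sets $U_t$ and the set $\pi^{-1}(\chi^{-1}(1))$ are clopen.

Given $T$, start from any point of $A$. For $t=T,\dots,0$ in turn, change $v_t$ within $A_t$ so that the point leaves $U_t$. The claim makes this possible, and the change does not affect membership in $U_s$ for $s>t$. So the closed sets $A\setminus(U_0\cup\dots\cup U_T)$ are nonempty. By compactness, some $x\in A$ lies in no $U_t$. Then $\pi(x)$ lies in no reset cell, so its orbit is contained in $X_0$.

For each split coordinate $t$, let $x^t\in A$ be obtained from $x$ by flipping $y_t$. Then $\pi(x^t)=\pi(x)\pm3^t\mathsf e_1$. Since $3^t$ is odd, $\chi(\pi(x^t))\ne\chi(\pi(x))$. But $x^t\to x$, which contradicts the fact that $\pi^{-1}(\chi^{-1}(1))$ is clopen in $A$. $\square$

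## 7. Proof of Theorem 1.4

**The table.** The first six rows of the table in §1.4 follow from §5.1 and Propositions 5.2, 5.3, and 6.3.

For the last row, $\Pi_C\sqcup\Pi_S$ belongs to every class containing one of its summands. Suppose it had a continuous solution on $\mathcal F(2,\mathbb Z^2)$. By topological transitivity, this solution would use only one summand. Any problem with a continuous solution on $\mathcal F(2,\mathbb Z^2)$ is in $\mathtt{CONT}$ [Ber, Thm. 1.12]. This is impossible, since $\Pi_C\notin\mathtt{COMP}$ and $\Pi_S\notin\mathtt{MEASURE}$.

**The case $n=2$.** By (1.1) and Theorem 1.3, the table gives the following. For each of the seven classes $\mathcal C$, there is a problem $\Pi^{\mathcal C}\notin\mathcal C$ that belongs to every class not below $\mathcal C$.

Given $\mathcal U$, take the product of the problems $\Pi^{\mathcal C}$ over all $\mathcal C\notin\mathcal U$. This is the problem of solving them all simultaneously, and it belongs to a class exactly when all its factors do. Since $\mathcal U$ is upward closed, the product belongs to precisely the classes in $\mathcal U$.

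**The case $n>2$.** Regard a problem on $\mathbb Z^2$ as a problem on $\mathbb Z^n=\mathbb Z^2\times\mathbb Z^{n-2}$ with the same window. This does not change its membership in any class. (For $\mathtt{BOREL}$, compare [Wei26].)

- For $\mathtt{CONT}$, $\mathtt{BOREL}$, $\mathtt{BAIRE}$, $\mathtt{MEASURE}$, and $\mathtt{COMP}$, a free $\mathbb Z^n$-action restricts to a free $\mathbb Z^2$-action. Conversely, a $\mathbb Z^2$-action on $X$ appears as the slice $X\times\{0\}$ of the $\mathbb Z^n$-action on $X\times\mathbb Z^{n-2}$. In the measurable case, put the measure on this slice.
- For $\mathtt{FFIID}$, use Remark 1.5. In one direction, read only the coordinates in $\mathbb Z^2$. In the other, identify $[0,1]^{\mathbb Z^{n-2}}$ with $[0,1]$ by a measure-preserving Borel bijection.
- For $\mathtt{BaireSHIFT}$, the space $2^{\mathbb Z^n}$ is the $\mathbb Z^2$-shift with base $2^{\mathbb Z^{n-2}}$. By the theorem of Keane and Weiss [Wei00, Thm. 2], this shift is isomorphic to the one with base 2 modulo meager sets. $\square$

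## 8. Final remarks and open problems

Theorems 1.3 and 1.4 settle every question about inclusions among the eight classes on $\mathbb Z^n$. They do not address two other questions of [BBLW]: whether there is a generically ergodic Baire-universal action, and whether $\mathtt{FIID}=\mathtt{MEASURE}$ for nonabelian free groups. Our examples also use the directions of the grid, which leaves the following open.

**Question 8.1.** Does Theorem 1.4 hold for unlabeled grids, in the sense of [BBLW, §6.1]?

**Question 8.2.** Does it hold for every finitely generated amenable group that has decidable word problem and is not virtually cyclic?
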